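# Sharp normal approximation for subgraph counts in the random-connection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a standardized subgraph count in a Poisson random-connection model. We prove that its Kolmogorov distance from the normal law is at most $\sqrt{\mathbb EW^4-3}$, for every graph, intensity and connection function. In the scaling of Liu and Privault, we determine the exact order of this distance for every graph and every sparsity. This replaces their exponent $1/(4r-2)$, where $r$ is the number of vertices, by the optimal exponent $1/2$, and removes all balance conditions. We also determine the range of Gaussian moderate deviations up to a logarithmic factor, and exactly in the denser regimes.

## 1. The model and previous results

Let $\Lambda$ be a diffuse $\sigma$-finite measure on a Borel space $\mathbb X$, and let $\varphi:\mathbb X^2\to[0,1]$ be symmetric and measurable. The random-connection model $\xi$ has as its vertex set a Poisson process $\eta$ of intensity $\Lambda$. Distinct vertices $x,y$ are joined, written $x\sim y$, independently with probability $\varphi(x,y)$.

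Fix a graph $G$ on $[r]=\{1,\dots,r\}$ with at least one edge, not necessarily connected. Put
$$
N=\sum_{x\in\eta^r_{\ne}}\ \prod_{ij\in E(G)}\mathbf 1\{x_i\sim x_j\},\qquad \sigma^2=\operatorname{Var}N,\qquad W=\frac{N-\mathbb EN}{\sigma},
$$
where the sum is over tuples of distinct points. Write $\kappa_n$ for the $n$th cumulant, $Z$ for a standard normal variable, and
$$
d_K=\sup_z|\mathbb P(W\le z)-\mathbb P(Z\le z)|.
$$

The **scaled model** of Liu and Privault [1] has $\Lambda=\lambda\mu$ and $\varphi=pK$. Here $\mu$ is a probability measure, $\lambda>0$, $0<p\le1$ and $0\le K\le1$. We assume only that $N$ is not almost surely zero, that is,
$$
t:=\int\prod_{ij\in E(G)}K(x_i,x_j)\,\mu^r(dx)>0.
$$
Throughout, $H$ ranges over the subgraphs of $G$ with at least one vertex; isolated vertices are allowed. With $v(H)$ and $e(H)$ the numbers of vertices and edges, set
$$
\Psi_H=\lambda^{v(H)}p^{e(H)},\qquad \Phi=\min_H\Psi_H .
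$$

**Best previous results for this model.** Let $G$ be connected, and let $\zeta=\max_{v(H)\ge2}e(H)/(v(H)-1)$.

* Liu and Privault [1] proved $d_K=O(\lambda^{-1/(4r-2)})$ when $p\gg\lambda^{-1/\zeta}$, under a positivity assumption on $K$. In this regime $\Phi=\lambda$. They also treated trees in a sparser regime.
* In [2] they treated all $p$ with $\Phi\to\infty$, provided that $G$ is *strongly balanced*, meaning that $G$ itself attains $\zeta$. They proved
$$
|\kappa_n(W)|\le n!^{\,r}(C/\sqrt\Phi)^{n-2},\qquad d_K=O(\Phi^{-1/(4r-2)}).
$$
This cumulant bound gives moderate deviations at scales $o(\Phi^{1/(4r-2)})$. The paper also covers graphs with fixed endpoints, under a balance condition.

**Related results.** Heerten, Hirsch and Otto [3] treat weighted random-connection models, with exponents no better than those above.

For a fixed number of vertices, [4] obtains the exponent $1/(4r+2)$ for strongly balanced graphs, and [5] proves asymptotic normality for all graphs in the sparse range, without a rate. Berry–Esseen bounds are known there in the dense case [6], under restrictions on the sparsity [7], and for Erdős–Rényi graphs [8].

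Fourth moment bounds in Kolmogorov distance are known on a fixed Poisson chaos [9]. They are also known for Poisson $U$-statistics with nonnegative kernels [10], with a constant depending on the order. The latter class includes $N$ when $\varphi$ is $\{0,1\}$-valued.

## 2. New results

The first theorem needs no scaling assumption, and its constant does not depend on $G$.

**Theorem 1.** *In any random-connection model with $0<\mathbb EN^4<\infty$,*
$$
d_K\le\sqrt{\mathbb EW^4-3}.
$$
*The same holds if each term of $N$ is multiplied by a measurable weight $w(x_1,\dots,x_r)\ge0$.*

The remaining results of this section concern the scaled model. The positive constants $c,C,\Phi_0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $G$ and a positive lower bound for $t$. Thus $\mu$ and $K$ may vary with $\lambda$.

**Theorem 2 (optimal rate).** *For every $G$, $\lambda$ and $p$,*
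$$
c\min(1,\Phi^{-1/2})\le d_K\le C\,\Phi^{-1/2}.
$$
*In particular, $W$ is asymptotically normal if and only if $\Phi\to\infty$. In the dilute regime of [1], $d_K\asymp\lambda^{-1/2}$.*

Let $\alpha(H)$ be the fractional independence number of $H$. This is the maximum of $\sum_i\omega_i$ over $\omega\in[0,1]^{V(H)}$ with $\omega_i+\omega_j\le1$ for all $ij\in E(H)$. Note that $1\le\alpha(H)\le r$. Define
$$
\theta(s)=\max_H\frac{s^{\alpha(H)}}{\Psi_H},\qquad
M(x)=\min_H\Big(\frac{x\Psi_H}{\sqrt\Phi}\Big)^{1/\alpha(H)},\qquad
R=\min_H\Big(\frac{\Psi_H}{\sqrt\Phi}\Big)^{1/(2\alpha(H)-1)}.
$$

**Theorem 3 (cumulants).** *For all $n\ge1$,*
$$
t^n\,\Psi_G^n\,\Phi^{1-n}\le\kappa_n(N)\le\Psi_G^n\,(C\theta(n))^{n-1}.
$$

**Theorem 4 (tails).**

(a) *If $\Phi\ge\Phi_0$, then $\kappa_3(W)\asymp\Phi^{-1/2}$, and for $0\le x\le cR$,*
$$
\frac{\mathbb P(\pm W\ge x)}{\mathbb P(Z\ge x)}
=\exp\Big(\pm\frac{\kappa_3(W)}6x^3+O\Big(\frac{x^4}{R\sqrt\Phi}\Big)\Big)\Big(1+O\Big(\frac{1+x}R\Big)\Big).
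$$

(b) *For all $x>0$, we have $\mathbb P(|W|\ge x)\le\exp\big(2-c\min(x^2,M(x))\big)$.*

(c) *Suppose that $K\ge\beta$ on $A\times A$ for some set $A$ with $\mu(A)\ge\beta>0$. Then for $1\le x\le\sqrt\Phi$,*
$$
\mathbb P(W\ge x)\ge\exp\big(-C_{G,\beta}\,M(x)\log(2/p)\big).
$$

The hypothesis in (c) is the one used in [1] to verify its positivity assumption.

Say that the *moderate deviation principle (MDP) holds at scale $a$* if $W/a$ satisfies the large deviation principle with speed $a^2$ and rate function $y^2/2$.

**Corollary 5.** *Let $\Phi\to\infty$ and $a\to\infty$, with $t$ bounded away from zero.*

1. *The MDP holds if $a=o(R)$.*
2. *The MDP can hold only if $a=o(\sqrt\Phi)$. Under the hypothesis of Theorem 4(c), with $\beta$ fixed, it also requires $a=o(R\log(2/p))$.*
3. *Let $\Delta$ be the maximum degree of $G$. If $p\ge\lambda^{-1/\Delta}$, the MDP holds if and only if $a=o(\sqrt\lambda)$.*

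We do not close the gap of $\log(2/p)$ between parts 1 and 2 in general. When $p$ is a power of $\lambda$, they determine the critical exponent exactly.

For example, triangles with $p=\lambda^{-\gamma}$ give the following.

| Range | $\Phi$ | Previous bound on $d_K$ | Order of $d_K$ | Previous MDP scale | $R$ |
|---|---|---|---|---|---|
| $0\le\gamma\le\frac12$ | $\lambda$ | $\lambda^{-1/10}$ | $\lambda^{-1/2}$ | $\lambda^{1/10}$ | $\lambda^{1/2}$ |
| $\frac12\le\gamma\le\frac23$ | $\lambda$ | $\lambda^{-1/10}$ | $\lambda^{-1/2}$ | $\lambda^{1/10}$ | $\lambda^{(5-6\gamma)/4}$ |
| $\frac23\le\gamma<1$ | $\lambda^{3-3\gamma}$ | $\Phi^{-1/10}$ | $\Phi^{-1/2}$ | $\Phi^{1/10}$ | $\Phi^{1/4}$ |

**Elementary properties of the parameters.** Directly from the definitions, $\theta(s)/s$ is nondecreasing, $M(x)/x$ is nonincreasing, and
$$
\sqrt\Phi\,\theta(M(x))=x,\qquad M(R)=R^2,\qquad \theta(s)\le s^r/\Phi\quad(s\ge1).\tag{1}
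$$
Moreover,
$$
\Phi^{1/(4r-6)}\le R\le\sqrt\Phi\qquad\text{if }\Phi\ge1.\tag{2}
$$
For the upper bound, take $H$ with $\Psi_H=\Phi$. For the lower bound, note that $\alpha(H)\le r-1$ unless $H$ consists of $r$ isolated vertices, in which case $\Psi_H=\lambda^r\ge\Phi^r$. By (2), the MDP range improves on [1, 2] by a power of $\Phi$ in every case.

## 3. Diagrams

In this section $\Lambda$ is finite and all weights are bounded. Every count is then bounded by a polynomial in the Poisson variable $|\eta|$, so all moments exist.

A *pattern* is a finite graph $F$ with a weight $w_F:\mathbb X^{V(F)}\to[0,\infty)$. Unweighted graphs have weight $1$. When patterns are glued along vertices, repeated edges are merged and weights are multiplied. Put
$$
I(F)=\int w_F(x)\prod_{ij\in E(F)}\varphi(x_i,x_j)\,\Lambda^{V(F)}(dx)\ge0.
$$

An *$n$-row diagram* $\rho$ is a partition of $[n]\times[r]$ in which each block meets each row $\{k\}\times[r]$ at most once. Gluing $n$ copies of $G$ according to $\rho$ gives a pattern $F_\rho$ and embeddings $\rho_1,\dots,\rho_n:G\to F_\rho$. The diagram is *connected* if its rows cannot be split into two nonempty classes with no block meeting both.

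The multivariate Mecke formula gives $\mathbb EN^n=\sum_\rho I(F_\rho)$. Since $I(F_\rho)$ factorizes over the components of $\rho$, the moment–cumulant relation gives
$$
\kappa_n(N)=\sum_{\rho\text{ connected with }n\text{ rows}}I(F_\rho).\tag{3}
$$
This is the formula of [1, Proposition 5.1].

For $B\subseteq V(F)$, define the *partial count*
$$
N_B(F)=\sum_{x_B\in\eta^B_{\ne}}\int w_F(x)
\prod_{\substack{ij\in E(F)\\ \{i,j\}\subseteq B}}\mathbf 1\{x_i\sim x_j\}
\prod_{\substack{ij\in E(F)\\ \{i,j\}\not\subseteq B}}\varphi(x_i,x_j)
\prod_{i\notin B}\Lambda(dx_i).
$$
Its mean is $I(F)$. For two patterns,
$$
\operatorname{Cov}\big(N_B(F),N_{B'}(F')\big)=\sum_{\pi}I(F\cup_\pi F').\tag{4}
$$
Here $\pi$ runs over the bijections from a nonempty subset of $B$ to a subset of $B'$, and $F\cup_\pi F'$ is the glued pattern.

To see (4), sort pairs of tuples by their coincidences and apply the Mecke formula. Disjoint tuples contribute the product of the means. An edge shared by the two patterns has both ends matched. It therefore appears as the same indicator in both factors, and contributes $\varphi$ once.

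## 4. Proof of Theorem 1

It suffices to treat finite $\Lambda$ and bounded $w$. Indeed, take sets $\mathbb X_k\uparrow\mathbb X$ of finite measure and use the weights $\min(w,k)\mathbf 1_{\mathbb X_k^r}$. The resulting counts converge to $N$ in $L^4$, and $d_K$ is lower semicontinuous under weak convergence. Also $\sigma>0$ by (3).

We use an explicit version of the integration by parts of the Malliavin–Stein method [11], and a monotonicity idea of Shao and Zhang [12]. Comparison with the fourth cumulant through positivity appears in [10].

### Step 1. Integration by parts

For a functional $Y$ of the graph and $x\in\eta$, let $D_xY=Y(\xi)-Y(\xi-x)$. For $x\in\mathbb X$, let $\xi^x$ be $\xi$ with the vertex $x$ added and joined to $\eta$ by fresh independent edges. Let $D_x^+Y=Y(\xi^x)-Y(\xi)$. The Mecke formula reads
$$
\mathbb E\sum_{x\in\eta}g(x,\xi)=\int\mathbb E\,g(x,\xi^x)\,\Lambda(dx).\tag{5}
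$$

Write $N_S=N_S(G)$ for $S\subseteq[r]$, so that $N_{[r]}=N$ and $N_\emptyset=\mathbb EN$. The difference $D_xN_S$ consists of the terms whose tuple contains $x$. Hence
$$
\sum_{x\in\eta}D_xN_S=|S|N_S,\qquad
\int\mathbb E[D_x^+N_S\mid\xi]\,\Lambda(dx)=\sum_{i\in S}N_{S\setminus\{i\}}.
$$
Define
$$
b_k=\int_0^1u^{k-1}(1-u)^{r-k}du=\frac{(k-1)!\,(r-k)!}{r!},\qquad
U=\frac1\sigma\sum_{S\ne\emptyset}b_{|S|}N_S.
$$
We have $kb_k=(r-k)b_{k+1}$ for $1\le k<r$, and $rb_1=rb_r=1$. All terms with $0<|S|<r$ therefore cancel in the following difference:
$$
\sum_{x\in\eta}D_xU-\int\mathbb E[D_x^+U\mid\xi]\,\Lambda(dx)=W.
$$
Multiply by $f(W)$, with $f$ Lipschitz, and use (5). This gives
$$
\mathbb E[Wf(W)]=\int\mathbb E\Big[D_x^+U\,\big(f(W+D_x^+W)-f(W)\big)\Big]\Lambda(dx).\tag{6}
$$

### Step 2. Monotonicity

Set
$$
T^-=\sum_{x\in\eta}D_xU\,D_xW,\qquad
T^+=\int\mathbb E[D_x^+U\,D_x^+W\mid\xi]\,\Lambda(dx).
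$$
By (5), and (6) with $f(y)=y$, we have $\mathbb ET^\pm=1$.

Let $h$ be nondecreasing with range in an interval of length $1$, and let $f$ be a primitive of $h$. For $\delta\ge0$,
$$
\delta h(y)\le f(y+\delta)-f(y)\le\delta h(y+\delta).
$$
Both $D_x^+U$ and $D_x^+W$ are nonnegative. So (6), with (5) for the upper bound, gives
$$
\mathbb E[T^+h(W)]\le\mathbb E[Wf(W)]\le\mathbb E[T^-h(W)].
$$
Subtract $\mathbb Eh(W)$. The two outer terms become covariances, and $\operatorname{Var}h(W)\le1/4$. Thus
$$
\big|\mathbb E[Wf(W)-h(W)]\big|\le\tfrac12\max_\pm\sqrt{\operatorname{Var}T^\pm}.\tag{7}
$$

The bounded solution $f_z$ of Stein's equation for the half-line $(-\infty,z]$ satisfies $f_z'=h_1-h_2$, where
$$
h_1(y)=yf_z(y),\qquad h_2(y)=\mathbb P(Z\le z)-\mathbf 1\{y\le z\}.
$$
Both functions are nondecreasing with oscillation at most $1$. For $h_1$ this is [13, Lemma 2.3]. Choose primitives $f_1,f_2$ with $f_z=f_1-f_2$. Since $Wf_1(W)-Wf_2(W)=h_1(W)$,
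$$
\mathbb Eh_2(W)=\mathbb E[Wf_1(W)-h_1(W)]-\mathbb E[Wf_2(W)-h_2(W)].
$$
Applying (7) twice yields
$$
d_K\le\max_\pm\sqrt{\operatorname{Var}T^\pm}.\tag{8}
$$

### Step 3. The variances

For a connected two-row diagram $\tau$, let
$$
J_\tau=\{i:\tau_1(i)\in\tau_2([r])\}\ne\emptyset.
$$
For $S\supseteq J_\tau$, let $B(\tau,S)=\tau_1(S)\cup\tau_2([r])$.

Expand $D_xN_S\,D_xN$. Sort the pairs of tuples by their coincidence diagram $\tau$, which has $J_\tau\subseteq S$, and by the position $j\in J_\tau$ of $x$ in the first tuple. This gives
$$
\sigma^2T^-=\sum_\tau\sum_{j\in J_\tau}\sum_{S\supseteq J_\tau}b_{|S|}\,N_{B(\tau,S)}(F_\tau).
$$
In $T^+$, the point $x$ is integrated and its edges are averaged. Therefore
$$
\sigma^2T^+=\sum_\tau\sum_{j\in J_\tau}\sum_{S\supseteq J_\tau}b_{|S|}\,N_{B(\tau,S)\setminus\{\tau_1(j)\}}(F_\tau).
$$
For each $\tau$, the binomial theorem shows that the coefficients sum to
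$$
|J_\tau|\sum_{S\supseteq J_\tau}b_{|S|}=|J_\tau|\int_0^1u^{|J_\tau|-1}du=1.
$$
So each $\tau$ contributes a convex combination of partial counts of $F_\tau$. By (4) and nonnegativity,
$$
\operatorname{Var}(\sigma^2T^\pm)\le\sum_{\tau,\tau'}\sum_\pi I(F_\tau\cup_\pi F_{\tau'}),
$$
where $\pi$ now runs over all nonempty partial bijections between $V(F_\tau)$ and $V(F_{\tau'})$.

Each triple $(\tau,\tau',\pi)$ defines a connected four-row diagram, with $\tau$ on rows $1,2$ and $\tau'$ on rows $3,4$. Distinct triples define distinct diagrams. By (3), the sum is at most $\kappa_4(N)$. Hence $\operatorname{Var}T^\pm\le\kappa_4(W)=\mathbb EW^4-3$, and (8) completes the proof. ∎

## 5. Proof of Theorem 3

**Lower bound.** Since $p\le1$, some induced subgraph $G[S]$ attains $\Phi$. Let $K_S(x_S)$ be the product of $K$ over its edges. Let $g(x_S)$ be the product of $K$ over the other edges of $G$, integrated over the variables outside $S$.

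The diagram that glues all $n$ rows along $S$ contributes
$$
\Psi_G^n\Phi^{1-n}\int K_S\,g^n\,d\mu^S
$$
to (3). The integral is at least $\int(K_Sg)^nd\mu^S\ge t^n$, by Jensen's inequality.

**Upper bound.** We use the theorem of Alon [14] and Friedgut–Kahn [15]: if $H$ has no isolated vertices, a graph with at most $m$ edges admits at most $C_Hm^{\alpha(H)}$ embeddings of $H$. Its use in moment estimates goes back to Janson, Oleszkiewicz and Ruciński [16].

For an $n$-row diagram, $F_\rho$ has at most $rn$ vertices and $e(G)n$ edges. Each isolated vertex of $H$ adds $1$ to $\alpha(H)$. Hence, for every $H$,
$$
\#\{\text{embeddings of }H\text{ in }F_\rho\}\le Cn^{\alpha(H)}.\tag{9}
$$

We encode connected diagrams by exploring their rows. The point is that the order of exploration need not be recorded, which saves a factor $(n-1)!$.

*Exploration.* Reveal row $1$ first. At each stage, let $F$ be the union of the revealed copies of $G$. The *overlap* of an unrevealed row $k$ is the subgraph of $G$ formed by the vertices and edges that $\rho_k$ maps into $F$. Its size is its number of vertices plus edges.

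Reveal next the row with the largest overlap, breaking ties by the smallest row label. This overlap is nonempty, by connectedness. Let $H_k$ be the overlap of row $k$ just before it is revealed.

Number the vertices of $F_\rho$ in order of appearance, using the order of $[r]$ within a row. For each $H\subseteq G$, keep a list $\mathcal L_H$ of all embeddings of $H$ in the current $F$. After each step, append the new embeddings in lexicographic order. Let $j_k$ be the position of $\rho_k|_{H_k}$ in $\mathcal L_{H_k}$.

The *code* of $\rho$ is $(H_k,j_k)_{k=2}^n$. It is indexed by row label, not by time.

*The code determines $\rho$.* Suppose that the exploration has been reconstructed up to some stage, so that the revealed rows, the numbered graph $F$ and all current lists are known. Call an unrevealed row $k$ *ready* if $j_k$ is at most the current length of $\mathcal L_{H_k}$. Readiness can be read from the code.

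If $k$ is ready, then $\rho_k$ maps $H_k$ into the current $F$, because lists change only by appending. So its current overlap contains $H_k$. Overlaps only grow, and this one equals $H_k$ when $k$ is revealed. Thus the current overlap of a ready row $k$ is exactly $H_k$.

The row to be revealed next is ready. It is therefore the ready row for which $H_k$ has the largest size, with ties broken by the smallest label. Its embedding on $V(H_k)$ is entry $j_k$ of $\mathcal L_{H_k}$. Its other vertices are new and receive the next numbers. This reconstructs the next stage, and the claim follows by induction.

*Summation.* Row $k$ adds $r-v(H_k)$ vertices and $e(G)-e(H_k)$ edges. Since $K\le1$,
$$
I(F_\rho)\le\lambda^{v(F_\rho)}p^{e(F_\rho)}=\Psi_G^n\prod_{k=2}^n\Psi_{H_k}^{-1}.
$$
By (9), $j_k\le Cn^{\alpha(H_k)}$. Summing over codes gives
$$
\kappa_n(N)\le\Psi_G^n\Big(\sum_H\frac{Cn^{\alpha(H)}}{\Psi_H}\Big)^{n-1}\le\Psi_G^n\,(C'\theta(n))^{n-1}.\qquad∎
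$$

**Consequences.** Put $\varepsilon=\Phi^{-1/2}$. Theorem 3 with $n=2,3,4$, together with (1) and $\mathbb EN=t\Psi_G$, gives
$$
\sigma\asymp\varepsilon\Psi_G,\qquad \kappa_3(W)\asymp\varepsilon,\qquad \kappa_4(W)\asymp\varepsilon^2,\qquad W\ge-\frac{\mathbb EN}{\sigma}\ge-\sqrt\Phi.\tag{10}
$$
With Theorem 1, this proves the **upper bound in Theorem 2**.

Next let $\delta_n=\sqrt\Phi\,\theta(n)/n$, which is nondecreasing in $n$. For $n\ge3$, Theorem 3 gives
$$
\kappa_n(W)\le t^{-n}C^{n-1}\,\Phi\theta(n)\,(n\delta_n)^{n-2}.
$$
Since $\Phi\theta(n)\le n^r$ and $n^{n-2}\le e^nn!$, it follows that
$$
0\le\kappa_n(W)/n!\le(C_0\delta_n)^{n-2}\qquad(n\ge3).\tag{11}
$$
By (1), $\delta_n\le n^r\varepsilon$ for all $n$, and $\delta_n\le1/R$ for $n\le R^2$. Use the first bound for one factor in (11) and the second for the others. Absorbing $n^r$ into the constants gives
$$
0\le\kappa_n(W)/n!\le C_1\varepsilon\,(C_1/R)^{n-3}\qquad(3\le n\le R^2).\tag{12}
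$$

## 6. The lower bound in Theorem 2, and Theorem 4(a)

Truncating the cumulant series is an idea of Rudzkis, Saulis and Statulevičius; see [17, Chapter 2]. We give a direct argument.

Assume that $\Phi\ge\Phi_0$, with $\Phi_0$ large. By (2), $R$ is large and $\varepsilon\le1/R$. Let $X$ be $W$ or $-W$. Let $s$ be the largest even integer with $\sqrt s\le c_0R$, for a small constant $c_0$, and put
$$
L(z)=\sum_{n=2}^s\kappa_n(X)\frac{z^n}{n!}.
$$
For complex $|z|\le\sqrt s$, (12) gives
$$
L(z)=\frac{z^2}2+\frac{\kappa_3(X)}6z^3+O\Big(\frac{\varepsilon|z|^4}R\Big),\qquad
|L'''(z)|\le C\varepsilon,\qquad
|L''(z)-1|\le C\varepsilon|z|\le\frac14.\tag{13}
$$
In particular, $|L(z)|\le|z|^2$ on this disc.

**Lemma 6.** *Let $\ell=e^3\sqrt s$ and $\psi(z)=\mathbb E[e^{zX}\mathbf 1\{|X|\le\ell\}]$. Then $\mathbb P(|X|>\ell)\le e^{-2s}$, and*
$$
\psi(z)=e^{L(z)}\big(1+O(e^{-s})\big)\qquad\text{for }|z|\le e^{-6}\sqrt s.
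$$

*Proof.* Write $e^{L(z)}=\sum_n d_nz^n$. The moment–cumulant relation gives $d_n=\mathbb EX^n/n!$ for $n\le s$. Cauchy's estimate on $|z|=\sqrt s$ gives $|d_n|\le e^ss^{-n/2}$ for all $n$. Hence $\mathbb EX^s\le(e\sqrt s)^s$, so $\mathbb E(X/\ell)^s\le e^{-2s}$. The first assertion follows.

Let $P(y)=\sum_{n<s}y^n/n!$ and $|z|\le e^{-6}\sqrt s$, so that $|z|\ell\le e^{-3}s$. We have three estimates.

* The bound on $d_n$ gives $|e^{L(z)}-\mathbb EP(zX)|\le\sum_{n\ge s}e^{s-6n}\le2e^{-5s}$.
* On $\{|X|\le\ell\}$, we have $|e^{zX}-P(zX)|\le\sum_{n\ge s}(e^{-3}s)^n/n!\le2e^{-2s}$, since $n!\ge(s/e)^n$.
* On $\{|X|>\ell\}$, we have $|P(zX)|\le(X/\ell)^se^{|z|\ell}$. The right side has mean at most $e^{-1.9s}$.

Thus $|\psi(z)-e^{L(z)}|\le5e^{-1.9s}$. Finally, $|e^{-L(z)}|\le\exp(e^{-12}s)$. ∎

### Proof of the lower bound in Theorem 2

If $\Phi<\Phi_0$, the last inequality of (10) gives $d_K\ge\mathbb P(Z<-\sqrt{\Phi_0})$.

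Otherwise take $X=W$. By (2), $\varepsilon\ge R^{-(2r-3)}$, so $e^{-s}=O(\varepsilon/R)$. Lemma 6 and (13) give, uniformly for $0\le u\le1$,
$$
\mathbb E\sin(uW)=-\frac{\kappa_3(W)}6u^3e^{-u^2/2}+O(\varepsilon/R).
$$
Fix a nonzero smooth function $\chi\ge0$ with compact support in $(0,1)$, and set $g(y)=\int\chi(u)\sin(uy)\,du$. This is an odd Schwartz function, so $\mathbb Eg(Z)=0$. Since $\kappa_3(W)\ge c\varepsilon$ and $R$ is large, integration by parts gives
$$
c'\varepsilon\le|\mathbb Eg(W)-\mathbb Eg(Z)|\le\|g'\|_{L^1}\,d_K.\qquad∎
$$

### Proof of Theorem 4(a)

Let $u_0=c_1\sqrt s$, where $c_1\le e^{-6}/4$ is a small constant, and let $0\le x\le u_0/2$. By (13) there is $h\in[4x/5,4x/3]$ with $L'(h)=x$. Put $\varsigma=\sqrt{L''(h)}$. Then
$$
h=x+O(\varepsilon x^2),\qquad h\varsigma=x+O(\varepsilon x^2),\qquad h\varsigma\ge x/2.\tag{14}
$$

Let $\nu$ be the law of $X-x$ under the probability measure with density $e^{hX}\mathbf 1\{|X|\le\ell\}/\psi(h)$.

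By Lemma 6, $\log(\psi e^{-L})$ is analytic and $O(e^{-s})$ on the disc of radius $e^{-6}\sqrt s$. Its derivative is therefore $O(e^{-s})$ on the disc of half that radius. For $|u|\le u_0$, Taylor's formula and (13) now give
$$
\hat\nu(u)=e^{-iux}\frac{\psi(h+iu)}{\psi(h)}
=\exp\Big(-\frac{\varsigma^2u^2}2+O\big(\varepsilon|u|^3+e^{-s}|u|\big)\Big).
$$
For small $c_1$, the error term has modulus at most $u^2/8+1$. Since $\varsigma^2\ge3/4$,
$$
|\hat\nu(u)-e^{-\varsigma^2u^2/2}|\le C\big(\varepsilon|u|^3+e^{-s}|u|\big)e^{-u^2/4}.
$$
Esseen's smoothing inequality bounds the Kolmogorov distance between $\nu$ and the law of $\varsigma Z$ by
$$
\frac1\pi\int_{-u_0}^{u_0}\frac{|\hat\nu(u)-e^{-\varsigma^2u^2/2}|}{|u|}\,du+\frac C{u_0}=O(1/R).
$$

For $u\ge0$, let
$$
\mathsf m(u)=\mathbb E[e^{-uZ}\mathbf 1\{Z\ge0\}]=e^{u^2/2}\,\mathbb P(Z\ge u).
$$
Then $\mathsf m(u)\ge c/(1+u)$ and $|\mathsf m'(u)|\le u^{-2}$. The function $y\mapsto e^{-hy}\mathbf 1\{y\ge0\}$ has total variation at most $2$. Together with (14), this gives
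$$
\int_{[0,\infty)}e^{-hy}\,\nu(dy)=\mathsf m(h\varsigma)+O(1/R)=\mathsf m(x)+O(1/R).
$$
The left side, multiplied by $\psi(h)e^{-hx}$, equals $\mathbb P(x\le X\le\ell)$. Also $\mathbb P(X>\ell)\le e^{-2s}$, while $e^{L(h)-hx}\ge e^{-hx}\ge e^{-s}$. By Lemma 6,
$$
\mathbb P(X\ge x)=e^{L(h)-hx+x^2/2}\,\mathbb P(Z\ge x)\Big(1+O\Big(\frac{1+x}R\Big)\Big).
$$
Finally, (13), (14) and $\varepsilon\le1/R$ give
$$
L(h)-hx+\frac{x^2}2=L(h)-\frac{h^2}2+\frac{(h-x)^2}2=\frac{\kappa_3(X)}6x^3+O\Big(\frac{\varepsilon x^4}R\Big).\qquad∎
$$

## 7. Tail bounds and moderate deviations

### Proof of Theorem 4(b)

For even $q\ge2$, let $L_q(z)=\sum_{n=2}^q\kappa_n(W)z^n/n!$. The series $e^{L_q(z)}$ has nonnegative coefficients, and its coefficient of $z^q$ is $\mathbb EW^q/q!$. Hence $\mathbb EW^q\le q!\,e^{L_q(z)}z^{-q}$ for all $z>0$.

Take $z=\min(\sqrt q,\,1/(2C_0\delta_q))$. By (11), $L_q(z)\le3z^2/2\le3q/2$. Therefore
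$$
\|W\|_q\le e^{3/2}q/z\le C\max\big(\sqrt q,\sqrt\Phi\,\theta(q)\big).
$$
Now let $q$ be the largest even integer not exceeding $c\min(x^2,M(x))$, with $c$ small. If $q=0$, the claimed bound is trivial. Otherwise, (1) and the monotonicity of $\theta(s)/s$ give $\sqrt\Phi\,\theta(q)\le cx$, so $\|W\|_q\le x/e$. Markov's inequality gives $\mathbb P(|W|\ge x)\le e^{-q}$. ∎

### Proof of Theorem 4(c)

Here constants may depend on $\beta$. We use a blow-up construction, as in [16].

Let $H$ attain the minimum in $M(x)$, and let $\omega$ attain $\alpha(H)$. Since $1\le x\le\sqrt\Phi$, we have $1\le M(x)\le\lambda$; the upper bound comes from the one-vertex subgraph. Put $m=C_2M(x)$, with $C_2\ge1$ to be chosen.

Form a graph $F$ by replacing each vertex $i$ of $H$ by a class of $\lceil m^{\omega_i}\rceil$ vertices, and each edge by a complete bipartite graph. Then $v:=v(F)\le2rm$ and $e(F)\le4e(G)m$. Let $Q$ count the embeddings of $F$ in $\xi$ with all vertices in $A$. We have
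$$
\mathbb EQ\ge(\beta\lambda)^v(\beta p)^{e(F)},\qquad \|Q\|_4\le(\lambda+4v)^v.\tag{15}
$$
The second bound uses $Q\le|\eta|^v$ and the Poisson moment bound $\mathbb E|\eta|^k\le(\lambda+k)^k$.

In formula (4) for $\operatorname{Cov}(Q,N)$, keep only the bijections that match each $i\in V(H)$ to a vertex in its class, and match no other vertex of $G$. There are at least $m^{\alpha(H)}$ of them. Each adds $r-v(H)$ vertices and $e(G)-e(H)$ edges to $F$. Restricting the added vertices to $A$ gives
$$
\operatorname{Cov}(Q,N)\ge\beta^{r+e(G)}\,m^{\alpha(H)}\,\frac{\Psi_G}{\Psi_H}\,\mathbb EQ.
$$
By (10) and the choice of $H$, we get $\mathbb E[QW]\ge cC_2x\,\mathbb EQ$. Choose $C_2$ so that $cC_2\ge2$. Hölder's inequality and $\|W\|_2=1$ then give
$$
\mathbb EQ\le\mathbb E[Q(W-x)]\le\mathbb E[QW\mathbf 1\{W\ge x\}]\le\|Q\|_4\,\mathbb P(W\ge x)^{1/4}.
$$
Since $v\le C\lambda$, (15) yields
$$
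\mathbb P(W\ge x)\ge\big(c^{\,v}(\beta p)^{e(F)}\big)^4\ge\exp\big(-CM(x)\log(2/p)\big).\qquad∎
$$

### Proof of Corollary 5

*Part 1.* If $a=o(R)$, then Theorem 4(a) and (2) give
$$
a^{-2}\log\mathbb P(\pm W\ge ya)\to-y^2/2\qquad\text{for every }y>0.
$$
The rate function is continuous and strictly monotone on each half-line, so these limits imply the MDP.

*Part 2.* The MDP implies that, for each $y>0$, eventually $\mathbb P(W<-ya)>0$. Since $W\ge-\sqrt\Phi$, this forces $a=o(\sqrt\Phi)$.

Suppose in addition that $a\ge\delta R\log(2/p)$ along a subsequence, for some $\delta>0$. Fix $y\ge2/\delta$. Eventually $R\le ya\le\sqrt\Phi$, and then $M(ya)\le yaR$ by (1) and the monotonicity of $M(x)/x$. Theorem 4(c) gives
$$
\mathbb P(W\ge ya)\ge\exp(-Cya^2/\delta).
$$
This contradicts the MDP when $y>2C/\delta$.

*Part 3.* If $\omega$ attains $\alpha(H)$, then
$$
e(H)\le\sum_{ij\in E(H)}(2-\omega_i-\omega_j)\le\Delta\,(v(H)-\alpha(H)).
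$$
So $1\ge p\ge\lambda^{-1/\Delta}$ implies $\Psi_H\ge\lambda^{\alpha(H)}$ for all $H$, with equality for a single vertex. Hence $\Phi=\lambda$ and $R=\sqrt\lambda$, and parts 1 and 2 apply. ∎

## 8. Two further applications of Theorem 1

**Short-range kernels.** Let $G$ be connected. Suppose that, for some $D,t>0$,
$$
\Lambda(\mathbb X)=\lambda<\infty,\qquad \sup_x\int\varphi(x,y)\,\Lambda(dy)\le D,\qquad \mathbb EN\ge t\lambda D^{r-1}.
$$
Then
$$
d_K\le C_{G,t}\,\big(\lambda\min(1,D)^{r-1}\big)^{-1/2}.
$$

Indeed, a connected four-row diagram has $r\le v(F_\rho)\le4r-3$. Integrating along a spanning tree gives $I(F_\rho)\le\lambda D^{v(F_\rho)-1}$, so $\kappa_4(N)\le C\lambda\max(D^{r-1},D^{4r-4})$. Gluing two rows along all vertices gives $\sigma^2\ge\mathbb EN$. Gluing them along one vertex gives $\sigma^2\ge(\mathbb EN)^2/\lambda$, by Cauchy–Schwarz. Theorem 1 now gives the bound.

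This covers the regimes of [1, Section 8] with exponent $1/2$. For $\{0,1\}$-valued kernels, that exponent was already available from the theory of $U$-statistics [10].

**Fixed endpoints.** As in [2], fix $\mu$, $K$ and points $y_1,\dots,y_m$. Join $y_j$ to each Poisson point $x$ independently with probability $pK(x,y_j)$. Let $N$ count the embeddings of $G$ in which $x_i$ is joined to $y_j$ for every $j$ in a prescribed set $A_i\subseteq[m]$.

Assume that $\mathbb EN>0$ and that the diagram integrals with at most four rows are finite. Finiteness holds if $\mu$ is finite. By integration along a spanning forest, it also holds if $G$ is connected, some $A_i$ is nonempty, and $\sup_x\int K(x,y)\,\mu(dy)<\infty$. Redefine
$$
\Psi_H=\lambda^{v(H)}p^{\,e(H)+\sum_{i\in V(H)}|A_i|},\qquad \Phi=\min_H\Psi_H.
$$
Then $d_K\le C\Phi^{-1/2}$, with $C$ independent of $\lambda$ and $p$, and with no balance condition.

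To prove this, mark each Poisson point with its set of adjacent endpoints. Then $N$ is a weighted count on the marked space, so Theorem 1 and (3) apply. Each diagram integral is a monomial in $\lambda$ and $p$ times a constant.

Order the rows of a connected diagram so that each row after the first meets an earlier one. A row meeting the earlier rows in the vertex set $S$ multiplies the monomial by at most $\Psi_G/\Psi_{G[S]}\le\Psi_G/\Phi$. Hence $\kappa_4(N)\le C\Psi_G^4/\Phi^3$. Gluing two rows along an induced minimizer of $\Psi_H$ gives $\sigma^2\ge c\Psi_G^2/\Phi$, where $c>0$ because $\mathbb EN>0$. Thus $\kappa_4(W)\le C/\Phi$, and Theorem 1 gives the bound.
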